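\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Hd}{\mathcal{H}_{\mathrm d}}
\newcommand{\supsec}[1]{\vspace{3mm}\begin{center}\textbf{\large #1}\end{center}}
\newcommand{\supsub}[1]{\vspace{1mm}\begin{center}\textbf{#1}\end{center}}

\begin{document}

\title{Exact Bose-surface condensation in pair-driven-dissipative Bose-Hubbard systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Superconducting resonators can be pumped and damped two photons at a time. Mean-field theory predicts that a square array of them can hold a condensate spread over a closed ring in momentum space, the Bose surface. Here we classify the steady states of the full quantum master equation, on any finite connected lattice and at any strength of hopping, interaction, pair driving and pair loss. The outcome depends only on whether the single-particle Hamiltonian has zero modes with all entries $\pm1$. If it does, every initial state relaxes into the decoherence-free subspace spanned by the corresponding coherent states. If it does not, each parity sector has exactly one steady state, of full rank. For the nested $L\times L$ square lattice the subspace has dimension $4(2^{L/2}-1)^2$, and the state that grows out of the vacuum populates every mode of the Bose surface and no other. The ring condensate is thus an exact quantum state with zero depletion. On the checkerboard lattice the same mechanism gives steady states with the extensive entropy of square ice. We also show that the mean-field ring is stable in a size-independent window of detuning and linear loss.
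\end{abstract}

\maketitle

{\it Introduction}.---A system that is continuously fed and drained settles into a state selected by its dynamics, and in general no energy functional tells us which. For classical patterns one usually proceeds by finding stationary solutions and testing their linear stability \cite{Cross1993}. In a quantum system this leaves two questions open. Fluctuations may deplete or destroy a classically stable pattern, and they may carry the system from one classical attractor to another. Both questions concern the many-body master equation, which can rarely be solved.

They are particularly relevant to the pair-driven-dissipative Bose-Hubbard (BH) model studied by Wang, Navarrete-Benlloch, and Cai \cite{Wang2020}. In that model the drive amplifies most strongly the modes on a curve in momentum space, which those authors named the Bose surface. From the Gross-Pitaevskii (GP) equation they found stripes for a generic surface. For the nested surface of the square lattice they found linearly stable states of uniform density that occupy the whole curve. Their treatment assumes superfluid order, large boson numbers and dominant hopping, and the evidence that these states are reached is numerical. Later mean-field work obtained ring condensates from collective pair loss, and described the ring of Ref.~\cite{Wang2020} as requiring exactly zero detuning and linear loss \cite{Chen2021}. Beyond mean field, pair-driven lattices have been studied numerically \cite{Rota2019}, and exact steady states are known when the interaction is global \cite{Roberts2023} or when nonlocal linear loss is engineered \cite{Mamaev2018,Zapletal2022,Zhou2024}.

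In this work we treat the master equation of Ref.~\cite{Wang2020} without approximation, keeping interaction and loss local. We give a necessary and sufficient condition for all bosons to collect on the Bose surface, valid on every finite connected lattice. When it holds we find all steady states explicitly, and in every case we prove that each initial state converges. We then work out the square, triangular and checkerboard lattices, and examine the effect of detuning and linear loss. The proofs are in the Supplemental material.

{\it Model and method}.---We consider $N$ sites with Hamiltonian ($\hbar=1$)
\begin{equation}
\hat H=\sum_{jl}h_{jl}\hat b_j^\dagger\hat b_l+\frac12\sum_j\left[g\,\hat b_j^{\dagger2}\hat b_j^2+\Delta\big(\hat b_j^2+\hat b_j^{\dagger2}\big)\right],
\end{equation}
and master equation $d\hat\rho/dt=\cL\hat\rho$, where
\begin{equation}
\cL\hat\rho=-i[\hat H,\hat\rho]+\frac\gamma2\sum_j\left(2\hat b_j^2\hat\rho\,\hat b_j^{\dagger2}-\{\hat b_j^{\dagger2}\hat b_j^2,\hat\rho\}\right).\label{eq:ME}
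\end{equation}
The pair drive $\Delta$ and pair loss $\gamma$ are positive, and the interaction $g$ is real. The matrix $h$ is Hermitian, and we assume only that its nonzero off-diagonal entries connect the lattice. Ref.~\cite{Wang2020} has $h=-JA-\nu$, with $A$ the adjacency matrix of the periodic square lattice, $J>0$ the hopping rate and $\nu$ the detuning. The Bose surface is then the set of momenta with $\varepsilon_{\mathbf k}\equiv-2J(\cos k_x+\cos k_y)=\nu$. The parity of the total boson number is conserved, and we call its two sectors $\cH_\pm$.

Let $U=g-i\gamma$, $\alpha^2=-\Delta/U$, and $\bar n=|\alpha|^2$. As for a single cat-qubit resonator \cite{Wolinsky1988,Mirrahimi2014}, the drive can be absorbed into the jump operators $\hat\ell_j=\hat b_j^2-\alpha^2$:
\begin{subequations}\label{eq:shift}
\begin{align}
\cL\hat\rho&=-i\big(\hat G\hat\rho-\hat\rho\,\hat G^\dagger\big)+\gamma\sum_j\hat\ell_j\hat\rho\,\hat\ell_j^\dagger,\\
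\hat G&=\sum_{jl}h_{jl}\hat b_j^\dagger\hat b_l+\frac U2\sum_j\hat\ell_j^\dagger\hat\ell_j .
\end{align}
\end{subequations}
We call \emph{patterns} the elements of
\begin{equation}
\cS=\big\{s\in\{+1,-1\}^N:\ hs=0\big\}.\label{eq:S}
\end{equation}
For $s\in\cS$, the coherent state $|\alpha s\rangle=\bigotimes_j|\alpha s_j\rangle$ is annihilated by every $\hat\ell_j$, by $\hat G$, and by $\hat G^\dagger$. Distinct coherent states are linearly independent, so these states span a stationary ``dark'' space $\Hd$ of dimension $|\cS|$.

The difficulty is to decide whether there is anything else. The GP equation can have many other attractors. At weak hopping and $\nu=0$, for example, all $2^N$ sign configurations continue to stable fixed points. Our main result is the following classification.

\emph{(i) Every initial state converges to a steady state $\bar\rho$. In trace norm, $\|\hat\rho(t)-\bar\rho\|_1\le Ce^{-\Gamma t}$, with constants $C,\Gamma>0$ independent of the initial state.}

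\emph{(ii) If $\cS$ is not empty, the steady states are exactly the density operators supported on $\Hd$. The one reached from the vacuum has full rank on $\Hd\cap\cH_+$.}

\emph{(iii) If $\cS$ is empty, each sector $\cH_\pm$ supports exactly one steady state, which has full rank in that sector. Every steady state is a mixture of these two.}

The proof studies the kernel of $\bar\rho$. Pair loss forces the number distribution to decay at least as fast as a Poisson law. In the Bargmann representation $\hat b_j^\dagger\to z_j$, the form $\langle f|\bar\rho|f\rangle$ is therefore finite for \emph{every} entire function $f(z)$, normalizable or not. Stationarity and the hopping then imply that a nonzero kernel contains a whole ideal of such functions, within the parity sector concerned. The common zeros of this ideal turn out to be isolated points $z=\alpha^*s$, with integer multiplicities $m_j\ge1$ that obey
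\begin{equation}
(hs)_j+(m_j-1)Us_j=0 .\label{eq:res}
\end{equation}
Since $h$ is Hermitian and $\operatorname{Im}U\neq0$, this forces $m_j=1$ and $hs=0$. A steady state of definite parity thus has full rank or is dark.

{\it Nested versus generic Bose surfaces}.---On the periodic $L\times L$ square lattice, with $L\ge4$ even, the number of patterns is
\begin{equation}
|\cS|=\begin{cases}4\,(2^{L/2}-1)^2&\nu=0,\\ 8&\nu=\pm2J,\ L\in4\mathbb Z,\\ 2&\nu=\pm4J,\\ 0&\text{otherwise.}\end{cases}\label{eq:count}
\end{equation}

Consider first the nested case $\nu=0$. The condition $hs=0$ says that each site has two neighbors of each sign, which is the rule found in Ref.~\cite{Wang2020} from the GP equation. Its general solution is simple. On each of the two sublattices, the signs alternate along all diagonals of one orientation, and every such diagonal can be flipped independently.

The Fourier transform of a pattern vanishes away from the Bose surface. By (i) and (ii), the occupations $n_{\mathbf k}=\langle\hat b_{\mathbf k}^\dagger\hat b_{\mathbf k}\rangle$ in the final state therefore satisfy
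\begin{equation}
n_{\mathbf k}=0\quad\text{whenever }\varepsilon_{\mathbf k}\ne0,\label{eq:nodep}
\end{equation}
for every initial state. There is no quantum depletion, even for $g\gg J$ or $\bar n\ll1$. If the array starts empty, (ii) also gives $n_{\mathbf k}>0$ for all $2L-2$ modes with $\varepsilon_{\mathbf k}=0$. The occupied momenta are then exactly the closed ring.

All steady states share the same density,
\begin{equation}
\langle\hat b_j^\dagger\hat b_j\rangle=\bar n\left[1+O\big(Le^{-2\bar nL}\big)\right],\label{eq:dens}
\end{equation}
at fixed $\bar n$ and large $L$. They also share the correlations
\begin{equation}
\langle\hat b_j^{\dagger2}\hat b_l^2\rangle=\bar n^2,\qquad\langle\hat b_{j_1}\hat b_{j_2}\hat b_{j_3}\hat b_{j_4}\rangle=\alpha^4,\label{eq:order}
\end{equation}
for any sites $j,l$ and for the corners $j_1,\dots,j_4$ of any rectangle with sides along the diagonals. The distribution along the ring does depend on the state. In the equal mixture of all $|\alpha s\rangle$ it is
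\begin{equation}
n_{\mathbf k}=\frac{\bar nL}{2(1-2^{-L/2})}\label{eq:ring}
\end{equation}
everywhere on the ring except at $(0,\pi)$ and $(\pi,0)$, where it is asymptotically twice as large. In this state no mode holds a finite fraction of the $\bar nL^2$ bosons as $L\to\infty$.

For generic $\nu$, statement (iii) applies. By uniqueness the steady states have all the symmetries of the lattice, and by full rank they populate every momentum. On a finite lattice, the stripes of Ref.~\cite{Wang2020} can thus appear in correlations or as transients, but not in the stationary density.

{\it Other lattices}.---The criterion (\ref{eq:S}) does not require a bipartite lattice. On the $L\times L$ triangular lattice at $\nu=2J$, any stack of rows with alternating signs is a pattern, so that $|\cS|\ge2^L$. On the checkerboard lattice, $\nu=2J$ puts the drive on resonance with the flat band. There $hs=0$ becomes the ice rule, and Lieb's result \cite{Lieb1967} gives
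\begin{equation}
\lim_{N\to\infty}\frac{\ln\dim\Hd}{N}=\frac34\ln\frac43 .\label{eq:ice}
\end{equation}
On-site pumping and loss, together with ordinary hopping, thus steer every initial state into an ice manifold in which all superpositions are stationary.

{\it Detuning and linear loss}.---Eq.~(\ref{eq:count}) shows that the exact degeneracy is lifted by an arbitrarily small detuning. The concentration of bosons on the ring is more robust. Let us perturb $h$, by detuning or disorder, and add linear loss with amplitude decay rate $\kappa$. On a fixed lattice, the weight of any steady state outside $\Hd$ and the occupations in Eq.~(\ref{eq:nodep}) tend to zero with the perturbation. The depletion of the quantum state therefore has no jump at $\nu=0$.

Within mean-field theory we can make a statement that is uniform in $L$. For $\nu^2+\kappa^2<\Delta^2$, each $\nu=0$ pattern gives an exact GP solution $\psi_j=\beta s_j$, where $n=|\beta|^2$ is the positive root of $(gn-\nu)^2+(\gamma n+\kappa)^2=\Delta^2$. Its relaxation spectrum is
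\begin{equation}
\lambda_{\mathbf k}=-2\gamma n-\kappa\pm\sqrt{\nu^2+\kappa^2-(\varepsilon_{\mathbf k}-\nu+2gn)^2},\label{eq:spec}
\end{equation}
so it is stable whenever $\nu^2<4\gamma n(\gamma n+\kappa)$. For $g=\kappa=0$ this window is $|\nu|<2\Delta/\sqrt5$. The ring thus persists beyond the single point assigned to it in Refs.~\cite{Wang2020,Chen2021}. The argument of Ref.~\cite{Wang2020} against uniform solutions at $\nu\ne0$ assumes that only modes with $\varepsilon_{\mathbf k}=\nu$ are occupied, whereas these solutions stay locked to $\varepsilon_{\mathbf k}=0$.

{\it Experimental implementation}.---The transmon array proposed in Ref.~\cite{Wang2020}, based on demonstrated pair driving and loss \cite{Leghtas2015}, realizes Eq.~(\ref{eq:ME}). Our results need neither many photons nor many sites, but the boundary matters. A straight open edge has sites with three neighbors and admits no pattern at $\nu=0$. A planar array cut along the diagonals avoids this problem. The diamond with $2m(m+1)$ sites has exactly $4^m$ patterns, so twelve resonators already give a 16-dimensional dark space. A direct signature is that the mode formed by summing the fields on the neighbors of any site ends up in its vacuum, although each resonator is populated.

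{\it Discussion}.---Dark products of coherent states are familiar from coupled cat-state resonators. Zapletal \emph{et al.} \cite{Zapletal2022} found a two-dimensional dark space in arrays with engineered nonlocal loss and, for local pair loss, checked numerically that there are no further steady states. Zhou \emph{et al.} \cite{Zhou2024} imposed more general sign constraints through collective loss channels. In those schemes a configuration that violates the constraint is damped directly. Here the constraint enters only through the Hamiltonian, and we prove that it is enforced nonetheless. Rigorous convergence to a cat manifold was established for one mode \cite{Azouit2016} and for one mode coupled to a lossy buffer \cite{Robin2023}. The latter work is closest to ours in method, since it combines the growth of the dark population with a density argument in Bargmann space. We also rely on the known link between steady states and invariant subspaces \cite{Fagnola2002,Kraus2008}, on commutator arguments like those used to prove uniqueness in finite dimension \cite{Yoshida2024}, and on the control of moments by multi-boson loss \cite{Gondolf2024}. The step that handles a whole lattice, and that to our knowledge is new, is the passage to ideals in the ring of all entire functions.

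{\it Conclusions and outlook}.---We have classified the steady states of the pair-driven-dissipative BH model on all finite connected lattices, and shown that condensation on a nested Bose surface is exact and globally attracting. Our argument does not bound $\Gamma$ uniformly in the system size or in $\bar n$, and other mean-field attractors may be very long lived. Nor does it give the weights with which the patterns are reached, or decide whether stripe order survives as $L\to\infty$ at generic detuning. These questions, and the motion of ice-rule defects on the checkerboard lattice, are natural next steps.

\begin{thebibliography}{99}
\bibitem{Cross1993} M. C. Cross and P. C. Hohenberg, Rev. Mod. Phys. \textbf{65}, 851 (1993).
\bibitem{Wang2020} Z. Wang, C. Navarrete-Benlloch, and Z. Cai, Phys. Rev. Lett. \textbf{125}, 115301 (2020); arXiv:2002.04812.
\bibitem{Chen2021} Y. Chen and C. Navarrete-Benlloch, arXiv:2111.07326.
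\bibitem{Rota2019} R. Rota, F. Minganti, C. Ciuti, and V. Savona, Phys. Rev. Lett. \textbf{122}, 110405 (2019).
\bibitem{Roberts2023} D. Roberts and A. A. Clerk, Phys. Rev. Lett. \textbf{130}, 063601 (2023).
\bibitem{Mamaev2018} M. Mamaev, L. C. G. Govia, and A. A. Clerk, Quantum \textbf{2}, 58 (2018).
\bibitem{Zapletal2022} P. Zapletal, A. Nunnenkamp, and M. Brunelli, PRX Quantum \textbf{3}, 010301 (2022).
\bibitem{Zhou2024} Z.-Y. Zhou, C. Gneiting, J. Q. You, and F. Nori, arXiv:2402.15090.
\bibitem{Wolinsky1988} M. Wolinsky and H. J. Carmichael, Phys. Rev. Lett. \textbf{60}, 1836 (1988).
\bibitem{Mirrahimi2014} M. Mirrahimi \emph{et al.}, New J. Phys. \textbf{16}, 045014 (2014).
\bibitem{Lieb1967} E. H. Lieb, Phys. Rev. \textbf{162}, 162 (1967).
\bibitem{Leghtas2015} Z. Leghtas \emph{et al.}, Science \textbf{347}, 853 (2015).
\bibitem{Azouit2016} R. Azouit, A. Sarlette, and P. Rouchon, ESAIM: COCV \textbf{22}, 1353 (2016).
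\bibitem{Robin2023} R. Robin, P. Rouchon, and L.-A. Sellem, arXiv:2311.10037.
\bibitem{Fagnola2002} F. Fagnola and R. Rebolledo, J. Math. Phys. \textbf{43}, 1074 (2002).
\bibitem{Kraus2008} B. Kraus \emph{et al.}, Phys. Rev. A \textbf{78}, 042307 (2008).
\bibitem{Yoshida2024} H. Yoshida, Phys. Rev. A \textbf{109}, 022218 (2024).
\bibitem{Gondolf2024} P. Gondolf, T. M\"obus, and C. Rouz\'e, Quantum \textbf{8}, 1551 (2024).
\bibitem{Engel} K.-J. Engel and R. Nagel, \emph{One-Parameter Semigroups for Linear Evolution Equations} (Springer, 2000), Sec.~V.3.
\bibitem{Bargmann1961} V. Bargmann, Commun. Pure Appl. Math. \textbf{14}, 187 (1961).
\bibitem{Grauert} H. Grauert and R. Remmert, \emph{Theory of Stein Spaces} (Springer, 1979); \emph{Coherent Analytic Sheaves} (Springer, 1984).
\bibitem{Seidenberg1967} A. Seidenberg, Am. J. Math. \textbf{89}, 22 (1967).
\bibitem{Mielke1991} A. Mielke, J. Phys. A \textbf{24}, L73 (1991).
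\end{thebibliography}

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\begin{center}
\textbf{\Large Supplemental material}
\end{center}

Section I constructs the evolution and bounds the boson number. Sections II and III determine the possible kernels of a steady state, and Sec.~IV deduces statements (i)--(iii). Section V counts the patterns and computes their correlations. Section VI, the only one that uses a mean-field approximation, derives Eq.~(\ref{eq:spec}).

Each Fock-basis matrix element of $\cL\hat\rho$ involves finitely many elements of $\hat\rho$. Equations containing $\cL$ are understood element by element, and a steady state is a density operator with $\cL\hat\rho=0$.

\supsec{I. Bounds on the boson number}

\supsub{I.A. Probability current between number sectors}

Let $\hat n$ be the total number operator and $\hat P_n$ the projector onto $\hat n=n$. Define $\hat B=\sum_j\hat b_j^2$, $\hat W=\sum_j\hat b_j^{\dagger2}\hat b_j^2$, $p_n=\langle\hat P_n\rangle$, and $w_n=\langle\hat P_n\hat W\rangle$. Hopping and interaction conserve $\hat n$, so
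\begin{equation}
\tr(\hat P_n\cL\hat\rho)=\cJ_n-\cJ_{n+2},\qquad \cJ_n=\Delta\operatorname{Im}\langle\hat P_n\hat B^\dagger\rangle-\gamma w_n,\qquad \cJ_0=\cJ_1=0.\label{S:cont}
\end{equation}
The Cauchy-Schwarz inequality gives $\hat B^\dagger\hat B\le N\hat W$, and hence $|\langle\hat P_n\hat B^\dagger\rangle|^2\le Nw_np_{n-2}$. It also gives $\hat W\ge\hat n(\hat n-N)/N$. With $R=N\Delta/\gamma$ we obtain
\begin{equation}
\cJ_n\le\frac{N\Delta^2}{2\gamma}p_{n-2}-\frac\gamma2w_n\le\frac{\gamma}{2N}\left[R^2p_{n-2}-n(n-N)p_n\right].\label{S:cur}
\end{equation}

\supsub{I.B. The evolution and its compactness}

Let $\hat Q_\Lambda=\sum_{n\le\Lambda}\hat P_n$. Replacing $\hat H$ by $\hat Q_\Lambda\hat H\hat Q_\Lambda$ gives a finite-dimensional Lindblad generator $\cL_\Lambda$ on the range of $\hat Q_\Lambda$. It also obeys Eq.~(\ref{S:cur}), and $\dot p_n=\cJ_n-\cJ_{n+2}$. For any increasing $\phi$, Eq.~(\ref{S:cur}) then bounds $d\langle\phi(\hat n)\rangle/dt=\sum_{n\ge2}[\phi(n)-\phi(n-2)]\cJ_n$ from above.

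For $\phi=n^4$, the coefficient of $p_n$ in this bound tends to $-\infty$ with $n$. Hence $d\langle\hat n^4\rangle/dt$ is bounded above independently of $\Lambda$. On the smaller space, $\cL_\Lambda$ and $\cL_{\Lambda'}$ with $\Lambda'>\Lambda$ differ only by pair creation out of the two top sectors, an operator of norm $O(\Lambda)$. For an initial state with bounded boson number, Duhamel's formula thus gives
\begin{equation}
\big\|e^{t\cL_{\Lambda'}}\hat\rho-e^{t\cL_\Lambda}\hat\rho\big\|_1\le O(\Lambda)\int_0^t dt'\sqrt{p_{\Lambda-1}(t')+p_\Lambda(t')}=O(1/\Lambda),
\end{equation}
uniformly on bounded time intervals. The limit extends by continuity to a strongly continuous semigroup $\cT_t$ of completely positive, trace-preserving contractions on the trace-class operators. It solves the master equation, and it is what we mean by the evolution.

For $\phi=n$ we get $d\langle\hat n\rangle/dt\le(\gamma/N)[R^2-\langle\hat n\rangle(\langle\hat n\rangle-N)]$. The excess $x=\langle\hat n\rangle-N-R$ therefore obeys $\dot x\le-\gamma x^2/N$ while it is positive, so that
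\begin{equation}
\langle\hat n\rangle_t\le N\left(1+\frac\Delta\gamma+\frac1{\gamma t}\right).
\end{equation}
By lower semicontinuity this holds under $\cT_t$ for every initial state. States with bounded mean number form a compact set in trace norm, so $\cT_t$ is a compact map for $t>0$.

The generator of a compact semigroup has finitely many spectral points in any half-plane $\operatorname{Re}\lambda\ge-r$, all poles of finite multiplicity, and the remainder of the semigroup decays accordingly \cite{Engel}. Contractivity excludes growing modes, and also Jordan blocks on the imaginary axis. Therefore
\begin{equation}
\cT_t=\sum_\omega e^{i\omega t}\,\Pi_\omega+O(e^{-\Gamma t})\label{S:dec}
\end{equation}
in operator norm, with $\Gamma>0$, finitely many real frequencies $\omega$, and eigenprojections $\Pi_\omega$. The time average of $\cT_t$ converges to $\Pi_0$, which thus maps states to steady states. To prove (i) it remains to exclude $\omega\ne0$.

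\supsub{I.C. Poissonian tails}

We will need density operators that satisfy
\begin{equation}
\cL\hat\rho=\lambda\,\big(\hat\rho-|0\rangle\langle0|\big),\qquad\lambda\ge0.\label{S:stat}
\end{equation}
For $\lambda=0$ these are the steady states. For $\lambda>0$, one solution is $\hat\rho_\lambda=\lambda\int_0^\infty dt\,e^{-\lambda t}\,\cT_t(|0\rangle\langle0|)$. Summing Eq.~(\ref{S:cont}) over the sectors below $n\ge1$ gives $\cJ_n+\cJ_{n+1}=\lambda\sum_{n'\ge n}p_{n'}\ge0$. For $n\ge2N$, Eq.~(\ref{S:cur}) then implies $n(n-1)(p_n+p_{n+1})\le2R^2(p_{n-2}+p_{n-1})$. Iterating,
\begin{equation}
p_n\le c^{\,n+1}/n!\,,\label{S:tail}
\end{equation}
where $c$ depends only on $N$ and $R$.

For a steady state, this decay makes $\|\cL_\Lambda(\hat Q_\Lambda\hat\rho\hat Q_\Lambda)\|_1$ vanish as $\Lambda\to\infty$, because only terms at the cutoff contribute. The steady states therefore coincide with the states fixed by $\cT_t$.

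\supsec{II. The null space of a steady state}

Let $\cO$ be the space of entire functions on $\mathbb C^N$, with uniform convergence on compact sets. Let $\cO_\pm$ be its even and odd parts under $z\to-z$. In the Bargmann representation \cite{Bargmann1961}, $|f\rangle=f(\hat b^\dagger)|0\rangle$, the operator $\hat b_j^\dagger$ acts as $z_j$, and $\hat b_j$ acts as $\partial_j$. The overlap $\langle\alpha s|f\rangle$ is a nonzero multiple of $f(\alpha^*s)$.

Write $f_n$ for the homogeneous part of $f$ of degree $n$, and $\|f\|_r$ for the maximum of $|f|$ on the polydisc $|z_j|\le r$. Parseval's identity on the torus $|z_j|=r$ gives $\langle f_n|f_n\rangle\le n!\,r^{-2n}\|f\|_r^2$. If $\hat\rho$ satisfies Eq.~(\ref{S:stat}), Eq.~(\ref{S:tail}) yields
\begin{equation}
\big\|\hat\rho^{1/2}|f_n\rangle\big\|\le\sqrt c\,\big(\sqrt c/r\big)^n\|f\|_r .
\end{equation}
Taking $r>\sqrt c$, we see that $(f,f')=\langle f|\hat\rho|f'\rangle$ extends to a continuous positive semidefinite form on all of $\cO$. Its \emph{null space}
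\begin{equation}
\cM=\{f\in\cO:(f,f)=0\}
\end{equation}
is a closed subspace, whose normalizable elements form the kernel of $\hat\rho$. For $f\in\cM$ we have $(f,f')=0$ for all $f'$.

The adjoint of the effective Hamiltonian $\hat H-i\gamma\hat W/2$ acts as $K'=K+\frac\Delta2\sum_jz_j^2$, where
\begin{equation}
K=\sum_j\Big(v_j\partial_j+\tfrac12a_j\partial_j^2\Big),\qquad v_j=\sum_lz_lh_{lj},\qquad a_j=U^*z_j^2+\Delta=U^*(z_j^2-\alpha^{*2}).
\end{equation}
Eq.~(\ref{S:stat}) reads
\begin{equation}
-i(K'f,f')+i(f,K'f')+\gamma\sum_j(z_j^2f,z_j^2f')=\lambda\left[(f,f')-f(0)^*f'(0)\right]\label{S:form}
\end{equation}
for polynomials, and by continuity for all entire functions. Setting $f'=f\in\cM$ gives $\gamma\sum_j(z_j^2f,z_j^2f)+\lambda|f(0)|^2=0$, so every term vanishes. Letting $f'$ be arbitrary then gives $(K'f,f')=0$. We conclude that
\begin{equation}
z_j^2\cM\subset\cM\quad\text{for all }j,\qquad K\cM\subset\cM,\label{S:inv}
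\end{equation}
and that for $\lambda>0$ all elements of $\cM$ vanish at the origin.

\supsec{III. Structure of the invariant subspaces}

We call a closed subspace of $\cO$ \emph{invariant} if it obeys Eq.~(\ref{S:inv}), and we write $Z_0=\{\alpha^*s:s\in\cS\}$. This section proves the following property.

\medskip
\noindent\textbf{Rigidity.} \emph{If an invariant subspace contains a nonzero function of parity $\sigma=\pm$, it contains every entire function of parity $\sigma$ that vanishes on $Z_0$.}

\supsub{III.A. Operators that preserve an invariant subspace}

The operators that preserve an invariant subspace $\cM$ form an algebra. It contains $K$ and all polynomials in the squares $z_j^2$. Hence it contains
\begin{equation}
V_j=\tfrac12\big([K,z_j^2]-a_j\big)=D_j+z_jv_j,\qquad D_j=z_ja_j\partial_j .
\end{equation}
For $j\ne l$ it then contains the multiplication operators
\begin{equation}
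c_{jl}=[V_j,V_l]=z_jz_l\,(h_{jl}a_j-h_{lj}a_l),\qquad[V_j,c_{jl}]-a_jc_{jl}=2U^*h_{jl}\,z_j^2a_j\,z_jz_l .
\end{equation}
Let $\Phi=\prod_jz_j^2a_j$. The last identity shows that $\Phi z_jz_l$ preserves $\cM$ whenever $h_{jl}\ne0$. Any two sites $j,l$ are joined by a simple path of at most $N-1$ bonds. Multiplying these operators along the path, and then by a suitable polynomial in the squares, we find that $\Phi^Nz_jz_l$ preserves $\cM$.

Every even monomial is a product of squares and of at most $N/2$ factors $z_jz_l$. Thus $\Phi^{N^2}e$ preserves $\cM$ for every even polynomial $e$, and, since $\cM$ is closed, for every $e\in\cO_+$. For $o\in\cO_-$ we have
\begin{equation}
\Phi^{N^2}z_j^2a_j\,o\,\partial_j=\big(\Phi^{N^2}oz_j\big)V_j-\Phi^{N^2}oz_j^2v_j,
\end{equation}
and both terms on the right preserve $\cM$. With $F=\Phi^{N^2+1}$ we conclude that
\begin{equation}
F\,(e+o\,\partial_j)\,\cM\subset\cM\qquad\text{for all }j,\ e\in\cO_+,\ o\in\cO_-.\label{S:ops}
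\end{equation}
Note that $K$ has entered only through the commutators $[K,z_j^2]$.

\supsub{III.B. Ideals inside an invariant subspace}

The set $I=\{p\in\cO:p\,\cO\subset\cM\}$ is a closed ideal contained in $\cM$. We show that \emph{if $I\neq\{0\}$, then $I$ contains every entire function that vanishes on $Z_0$.}

We use two standard facts about a closed ideal $I\subset\cO$ with common zero set $Z$ \cite{Grauert}.

(a) An entire function belongs to $I$ if, at each point, its germ lies in the ideal of germs generated by $I$. This is Cartan's theorem on closed ideals.

(b) Let $Y$ be an irreducible component of $Z$, and let $u\in\cO$ vanish on $Y$. Then $u^mq\in I$ for some integer $m$ and some $q\in\cO$ that is not identically zero on $Y$.

To obtain (b), take a point $x\in Y$ on no other component, and let $\mathcal I$ be the coherent ideal sheaf generated by $I$. R\"uckert's Nullstellensatz gives $u^m\in\mathcal I_x$ for some $m$. By Cartan's Theorem A, the coherent sheaf $(\mathcal I:u^m)$ then has a global section $q$ with $q(x)\ne0$, and (a) gives $u^mq\in I$.

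Fix a component $Y$, and let $m(u)$ be the least exponent possible in (b). It is at least $1$, since elements of $I$ vanish on $Y$. By irreducibility, a product vanishes on $Y$ only if one of its factors does. We will repeatedly use the following consequence of minimality: if $u^{m(u)-1}q'\in I$, then $q'$ vanishes on $Y$.

\medskip
\emph{Step 1: if $u$ vanishes on $Y$, so does $D_ju$.} This is the usual argument for differential ideals \cite{Seidenberg1967}. For $p\in I$ and $f\in\cO$ we have $(D_jp)f=V_j(pf)-pV_jf\in\cM$, so $D_jI\subset I$. Let $m=m(u)$ and $u^mq\in I$. Then
\begin{equation}
m\,u^{m-1}q^2D_ju=q\,D_j(u^mq)-(D_jq)\,u^mq\in I,
\end{equation}
and the claim follows from minimality.

It follows that $z_ja_j$ vanishes on $Y$ for at least one $j$. Otherwise the set of functions vanishing on $Y$ would be closed under every $\partial_j$. All derivatives of each $p\in I$ would then vanish on $Y$, contradicting $I\ne\{0\}$.

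\medskip
\emph{Step 2: no $z_j$ vanishes identically on $Y$.} Suppose that one does, and let $m=m(z_j)$ and $z_j^mq\in I$. For every $f\in\cO$,
\begin{equation}
K\big(z_j^{m+1}q^3f\big)\equiv\tfrac12m(m+1)\,a_j\,z_j^{m-1}q^3f\pmod{z_j^mq\,\cO}.
\end{equation}
The left side and the omitted terms lie in $\cM$. Hence $z_j^{m-1}a_jq^3\in I$. This contradicts minimality, because $a_j=\Delta\ne0$ on $Y$.

\medskip
\emph{Step 3: $Y$ is a point.} By Steps 1 and 2, some $a_j$ vanishes on $Y$. For any such $j$, the function $y_j=z_j-\alpha^*s_j$ vanishes on $Y$ for one sign $s_j=\pm1$. Let $m_j=m(y_j)$ and $y_j^{m_j}q\in I$. Using $a_j=U^*y_j(y_j+2\alpha^*s_j)$, we find
\begin{equation}
K\big(y_j^{m_j}q^3f\big)\equiv m_j\,y_j^{m_j-1}q^3u_j\,f\pmod{y_j^{m_j}q\,\cO},\qquad u_j=v_j+(m_j-1)U^*\alpha^*s_j .
\end{equation}
Hence $y_j^{m_j-1}q^3u_j\in I$, and $u_j$ vanishes on $Y$. By Step 1, so does $D_lu_j=h_{lj}z_la_l$. By Step 2, $a_l$ then vanishes on $Y$ for every neighbor $l$ of $j$. Since the lattice is connected, this reaches all sites, and $Y=\{\alpha^*s\}$ for some sign vector $s$.

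\medskip
\emph{Step 4: the point lies in $Z_0$ and is simple.} The conditions $u_j(\alpha^*s)=0$ are, after complex conjugation, Eq.~(\ref{eq:res}) of the main text. Multiplying that equation by $s_j$ and summing over $j$ gives
\begin{equation}
s^Ths+U\sum_j(m_j-1)=0 .
\end{equation}
The first term is real, and $\operatorname{Im}U=-\gamma\neq0$. All $m_j$ therefore equal $1$, and $hs=0$.

\medskip
We have shown that $Z\subset Z_0$. At each point of $Z$, the equalities $m_j=1$ say that $I$ generates all the germs $y_j$, and so the whole maximal ideal. At any other point it generates the unit ideal. Fact (a) now proves the claim, including when $Z$ is empty.

\supsub{III.C. Proof of rigidity}

Let $0\ne f\in\cM\cap\cO_\sigma$. Since $K$ and $z_j^2$ preserve parity, $\cM'=(\cM\cap\cO_\sigma)\oplus\cO_{-\sigma}$ is invariant. For $f'\in\cO_\sigma$ the product $ff'$ is even, so Eq.~(\ref{S:ops}) gives $Ff^2f'=F\,(ff')\,f\in\cM\cap\cO_\sigma$. For $f'\in\cO_{-\sigma}$ we have $Ff^2f'\in\cO_{-\sigma}$. Thus $Ff^2\cO\subset\cM'$, and Sec.~III.B applies to $\cM'$. It shows that $\cM'$ contains every function vanishing on $Z_0$. Those of parity $\sigma$ lie in $\cM$, as claimed.

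\supsec{IV. Steady states and convergence}

\supsub{IV.A. Lattices with patterns}

Let $\cS\ne\emptyset$. By Eq.~(\ref{eq:shift}), all density operators on $\Hd$ are stationary. For $|d\rangle\in\Hd$ and any solution $\hat\rho(t)$, the same equation gives
\begin{equation}
\frac{d}{dt}\langle d|\hat\rho|d\rangle=\gamma\sum_j\langle d|\hat\ell_j\hat\rho\,\hat\ell_j^\dagger|d\rangle\ge0 .\label{S:mono}
\end{equation}
The passage from Fock states to $|d\rangle$ is justified by the factorial decay of coherent-state amplitudes.

If $\hat\rho$ is a steady state, Eq.~(\ref{S:mono}) puts every $\hat\ell_j^\dagger|d\rangle$ in its kernel. Choosing $|d\rangle=|\alpha s\rangle\pm|{-\alpha s}\rangle$, we find nonzero functions of both parities in $\cM$. Since $Z_0=-Z_0$, a function vanishes on $Z_0$ if and only if its even and odd parts do. By rigidity, $\cM$ contains all such functions. The kernel of $\hat\rho$ thus contains the orthogonal complement of $\Hd$, which is the first part of (ii).

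Next take any initial state, and let $\hat P_{\rm d}$ project onto $\Hd$. By Eq.~(\ref{S:mono}), $\langle\hat P_{\rm d}\rangle_t$ is nondecreasing. Its time average tends to $1$, because $\Pi_0\hat\rho(0)$ is a steady state. Hence $\langle\hat P_{\rm d}\rangle_t\to1$. The operator $\hat P_{\rm d}\hat\rho(t_0)\hat P_{\rm d}$ is stationary, so contractivity gives
\begin{equation}
\big\|\hat\rho(t)-\hat P_{\rm d}\hat\rho(t_0)\hat P_{\rm d}\big\|_1\le\big\|\hat\rho(t_0)-\hat P_{\rm d}\hat\rho(t_0)\hat P_{\rm d}\big\|_1\le2\sqrt{1-\langle\hat P_{\rm d}\rangle_{t_0}}\qquad(t\ge t_0).
\end{equation}
Thus $\hat\rho(t)$ converges, only $\omega=0$ occurs in Eq.~(\ref{S:dec}), and (i) holds.

Finally, start from the vacuum, and suppose that $\langle d|\bar\rho|d\rangle=0$ for some nonzero even $|d\rangle\in\Hd$. By Eq.~(\ref{S:mono}), $\langle d|\hat\rho(t)|d\rangle=0$ at all times. Then $d$ is in the null space of the state $\hat\rho_\lambda$ of Sec.~I.C, with $\lambda>0$. By rigidity, this null space contains the even function $a_1$, which vanishes on $Z_0$. But $a_1(0)=\Delta\ne0$, contradicting the last statement of Sec.~II. This completes (ii).

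\supsub{IV.B. Lattices without patterns}

Let $\cS=\emptyset$. Applying $\Pi_0$ to a state on $\cH_\sigma$ gives a steady state on $\cH_\sigma$. The null space of any such steady state contains no nonzero function of parity $\sigma$. Otherwise it would contain all of $\cO_\sigma$ by rigidity, and the state would vanish. In particular the state has full rank on $\cH_\sigma$.

We now exclude degeneracy, coherence between the sectors, and oscillations by a single argument. Let $\cT_t\hat X=e^{i\omega t}\hat X$, with $\omega$ real and $\|\hat X\|_1=1$. The four parity blocks evolve separately, so we may assume that $\hat X$ has a single block, from $\cH_\tau$ to $\cH_\sigma$. We claim that $\sigma=\tau$ and $\tr\hat X\ne0$.

Write $\hat X=\hat E|\hat X|$, with $\hat E:\cH_\tau\to\cH_\sigma$ a partial isometry. The block matrix with rows $(|\hat X^\dagger|,\hat X)$ and $(\hat X^\dagger,|\hat X|)$ is positive. We apply $\cT_t$ to each entry, remove the phases $e^{\pm i\omega t}$ with a diagonal unitary, and average over time. By complete positivity,
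\begin{equation}
\hat\varrho=\begin{pmatrix}\hat\rho_1&\hat X\\ \hat X^\dagger&\hat\rho_2\end{pmatrix}\ge0,
\end{equation}
where $\hat\rho_1=\Pi_0|\hat X^\dagger|$ and $\hat\rho_2=\Pi_0|\hat X|$ are steady states on $\cH_\sigma$ and $\cH_\tau$. Moreover,
\begin{equation}
\tr\left[\begin{pmatrix}\hat E^\dagger&-1\end{pmatrix}\hat\varrho\begin{pmatrix}\hat E\\-1\end{pmatrix}\right]=\tr(\hat E^\dagger\hat\rho_1\hat E)-2\tr|\hat X|+\tr\hat\rho_2\le0 .
\end{equation}
Hence $\hat\varrho$ annihilates $\hat E\chi\oplus(-\chi)$ for every $\chi\in\cH_\tau$.

The diagonal blocks of $\hat\varrho$ obey Eq.~(\ref{S:tail}). As in Sec.~II, $\hat\varrho$ therefore has a closed null space $\mathcal N\subset\cO_\sigma\oplus\cO_\tau$. Its form satisfies Eq.~(\ref{S:form}) with $\lambda=0$ and with $K'$ replaced by $(K'+\omega)\oplus K'$. So $\mathcal N$ is preserved by all $z_j^2$ and by $(K+\omega)\oplus K$. The constant $\omega$ drops out of the commutators of Sec.~III.A. Thus $\mathcal N$ is also preserved by the operators in Eq.~(\ref{S:ops}), acting in the same way on both components.

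By the first paragraph, applied to $\hat\rho_1$ and $\hat\rho_2$, no element of $\mathcal N$ has exactly one nonzero component. Let $f_1\oplus f_2\in\mathcal N$ be nonzero. The operator $Fz_1[f_1^2\partial_j-f_1(\partial_jf_1)]$ has the form (\ref{S:ops}), and it maps this element to
\begin{equation}
0\oplus Fz_1f_1\,(f_1\partial_jf_2-f_2\partial_jf_1).
\end{equation}
The second component must vanish for every $j$, so $f_2/f_1$ is a nonzero constant. Therefore $\hat E\chi$ is a nonzero multiple of $\chi$ for every nonzero $\chi\in\cH_\tau$. It follows that $\sigma=\tau$, that $\hat E$ is a nonzero multiple of the identity, and that $\tr\hat X\ne0$.

Conservation of the trace now forces $\omega=0$, which proves (i). The difference of two steady states in one sector is traceless, and so it is zero. The blocks of a steady state that connect the two sectors vanish as well. This proves (iii).

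\supsub{IV.C. Small perturbations}

Let us change $h$ and add the linear loss $\kappa\sum_j(2\hat b_j\hat\rho\,\hat b_j^\dagger-\{\hat b_j^\dagger\hat b_j,\hat\rho\})$. A steady state now has $\cJ_n+\cJ_{n+1}=2\kappa np_n\ge0$, so Eq.~(\ref{S:tail}) holds with the same constant $c$. Take any sequence of steady states along which the perturbation tends to zero. By Eq.~(\ref{S:tail}), every subsequence has a further subsequence that converges in trace norm, together with all mode occupations. The limit solves the unperturbed equation element by element, so for $\cS\neq\emptyset$ it is supported on $\Hd$. This proves the continuity stated in the main text.

\supsec{V. Patterns and their correlations}

\supsub{V.A. Counting on the square lattice}

The condition $hs=0$ reads $s_j(As)_j=-\nu/J$ at every site, which requires $\nu/J\in\{0,\pm2,\pm4\}$. For even $L$, multiplication by $(-1)^{x+y}$ maps the patterns at $\nu$ onto those at $-\nu$. At $\nu=-4J$ only the two constant patterns exist.

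At $\nu=-2J$ each site has exactly one neighbor of opposite sign. A plaquette has an even number of bonds joining opposite signs, and no two of them share a site. So it has none, or two parallel ones. Domain walls are therefore straight and cannot cross, and the pattern consists of stripes of width two. This requires $L\in4\mathbb Z$, and leaves two orientations and four translations.

At $\nu=0$ the zero modes are the plane waves with $k_y=\pi\pm k_x$. The real solutions of $As=0$ are thus
\begin{equation}
s(x,y)=(-1)^y\left[\xi(u)+\zeta(v)\right],\qquad u=x+y,\quad v=x-y\pmod L,
\end{equation}
with arbitrary real functions $\xi$ and $\zeta$. Let $M=L/2$. On one sublattice, $u$ and $v$ each take $M$ values, and every pair $(u,v)$ occurs at exactly two sites. If $\xi$ and $\zeta$ were both nonconstant there, their sum would take at least three values. Hence $(-1)^ys$ is a sign that depends on $u$ alone or on $v$ alone. This gives $2\cdot2^M-2$ configurations on each sublattice. The sublattices are independent, which completes Eq.~(\ref{eq:count}).

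\supsub{V.B. Observables for the nested surface}

The operators $\hat b_j$ are diagonal in the basis $|\alpha s\rangle$ of $\Hd$. For $\varepsilon_{\mathbf k}\ne0$ the Fourier coefficient $s_{\mathbf k}$ of every pattern vanishes, so $\hat b_{\mathbf k}\Hd=0$, which is Eq.~(\ref{eq:nodep}). Eq.~(\ref{eq:order}) holds because $s_j^2=1$, and because the product of the signs on the corners of a diagonal rectangle is $1$ in every pattern.

In the uniform average over $\cS$, signs on different sublattices are uncorrelated. For two sites on the same sublattice, separated by $(x,y)$, the enumeration above gives
\begin{equation}
\overline{s_js_l}=(-1)^y\,\frac{2^M(\delta_{x+y,0}+\delta_{x-y,0})-2}{2^{M+1}-2},
\end{equation}
with the Kronecker symbols taken modulo $L$. The Fourier transform is
\begin{equation}
n_{\mathbf k}=\bar n\,\frac{2^ML\,(\delta_{k_y-k_x,\pi}+\delta_{k_y+k_x,\pi})-L^2(\delta_{\mathbf k,(0,\pi)}+\delta_{\mathbf k,(\pi,0)})}{2^{M+1}-2},
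\end{equation}
which contains Eq.~(\ref{eq:ring}). It is positive on the whole Bose surface. Each $\mathbf k$ on the surface therefore has a pattern with $s_{\mathbf k}\ne0$, and then $\hat b_{\mathbf k}(|\alpha s\rangle+|{-\alpha s}\rangle)\ne0$. A state of full rank on $\Hd\cap\cH_+$, such as the one reached from the vacuum, thus has $n_{\mathbf k}>0$.

For the density we need the Gram matrix $\mathsf G_{ss'}=\langle\alpha s|\alpha s'\rangle=e^{-2\bar n\,d(s,s')}$, where $d(s,s')$ counts the sites on which $s$ and $s'$ differ. It is a tensor product over the two sublattices. Let $\eta=(1+e^{-2\bar nL})^M-1$, and consider the row of a sublattice configuration that depends on $u$ alone; the other case is symmetric. Flipping a diagonal changes $L$ sites, so the other configurations of this type contribute $\eta$ to the row sum. A nonconstant function of $v$ with $r$ minus signs differs from it on at least $L\min(r,M-r)$ sites, so these contribute at most $2\eta$. Hence
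\begin{equation}
\|\mathsf G-1\|\le\epsilon\equiv(1+3\eta)^2-1=O\big(Le^{-2\bar nL}\big).
\end{equation}
The operator $\hat b_j/\alpha$ only changes the signs of the coefficients of a vector $\sum_sc_s|\alpha s\rangle$. For $\epsilon<1$, the ratio $\langle\hat b_j^\dagger\hat b_j\rangle/\bar n$ therefore lies between $(1-\epsilon)/(1+\epsilon)$ and its inverse in every steady state. This is Eq.~(\ref{eq:dens}).

\supsub{V.C. Other geometries}

\emph{Open diamond.} The sites are the integer pairs $(u,v)$ of equal parity with $1\le u\le2m+1$ and $0\le v\le2m$. The neighbors of a site are those of the four points $(u\pm1,v\pm1)$ that are present. At $\nu=0$, the conditions at the boundary $u=1$ force the signs to alternate along the line $u=2$. The conditions at $u=3,5,\dots$ then force the same on all $m$ lines of even $u$. Likewise the signs alternate along all $m$ lines of odd $v$. Conversely, these alternations satisfy every condition. Each line has one free sign, so $|\cS|=4^m$.

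\emph{Triangular lattice.} Take the neighbor vectors $\pm(1,0)$, $\pm(0,1)$, $\pm(1,-1)$ on an $L\times L$ torus with $L\geq4$ even. Let $s=(-1)^x\xi(y)$ with arbitrary signs $\xi(y)$. The two neighbors in each adjacent row cancel, so $As=-2s$. This gives $2^L$ patterns at $\nu=2J$.

\emph{Checkerboard lattice.} The $N=2L^2$ sites are the bonds of a periodic square lattice with $L\geq4$ even, and two sites are adjacent when the bonds share a vertex. As for any line graph \cite{Mielke1991}, $A=\mathsf B^T\mathsf B-2$, where $\mathsf B$ is the unsigned vertex-bond incidence matrix. At $\nu=2J$ we have $h=-J\mathsf B^T\mathsf B$, so $hs=0$ is equivalent to $\mathsf Bs=0$. Orient each bond from its even vertex to its odd vertex when $s=+1$, and the other way when $s=-1$. The patterns are then exactly the arrow configurations with two arrows in and two out at each vertex. Their number is $(4/3)^{3L^2/2+o(L^2)}$ \cite{Lieb1967}, which gives Eq.~(\ref{eq:ice}).

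\supsec{VI. Mean-field ring with detuning and linear loss}

With $\tilde\nu=\nu+i\kappa$, the GP equation is
\begin{equation}
i\dot\psi_j=-J(A\psi)_j-\tilde\nu\psi_j+U|\psi_j|^2\psi_j+\Delta\psi_j^* .
\end{equation}
For $\psi_j=\beta s_j$ with $As=0$, stationarity reduces to $(Un-\tilde\nu)\beta+\Delta\beta^*=0$, where $n=|\beta|^2$. Its modulus gives $|Un-\tilde\nu|^2=\Delta^2$, a quadratic equation with exactly one positive root when $|\tilde\nu|<\Delta$. Its phase then fixes $\beta$ up to a sign. The same equation gives $U\beta^2+\Delta=\tilde\nu\beta/\beta^*$.

We now set $\psi_j=\beta s_j+d_j$ and linearize. Since $s_j^2=1$, the result does not depend on the pattern, and in momentum space it reads
\begin{equation}
i\dot d_{\mathbf k}=\left[\varepsilon_{\mathbf k}-\nu+2gn-i(2\gamma n+\kappa)\right]d_{\mathbf k}+\tilde\nu\,\frac{\beta}{\beta^*}\,d^*_{-\mathbf k}.
\end{equation}
The pair $(d_{\mathbf k},d^*_{-\mathbf k})$ evolves with the exponents $\lambda_{\mathbf k}$ of Eq.~(\ref{eq:spec}). Their real parts are at most $|\tilde\nu|-2\gamma n-\kappa$, for every $\mathbf k$ and every $L$. This bound is negative exactly when $\nu^2<4\gamma n(\gamma n+\kappa)$. At $\nu=\kappa=0$ we recover the decay rate $2\gamma\bar n$ found in Ref.~\cite{Wang2020}.

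\end{document}
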